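\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\chz}{c_{\mathrm{HZ}}}
\newcommand{\nuirr}{\nu_{\mathrm{irr}}}

\begin{document}

\begin{center}
{\Large\bf Packing constants of a symplectic four-torus\\[3mm]
detect the rationality of its form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
Let $\omega$ be a linear symplectic form on $T^4$, and $V$ a compact
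symplectic domain with $H^2(V,\R)=0$. By a theorem of Entov and
Verbitsky, the fraction of the torus that a rescaled copy of $V$ can
fill is the same for all irrational $\omega$. We prove that this
extends to no rational form. For each rational $\omega$, there are
domains which fully pack all irrational tori, but fill an arbitrarily
small fraction of $(T^4,\omega)$. We also bound the Hofer--Zehnder
capacity of the complement of an arbitrary non-separating orientable
hypersurface in a rational torus. For the standard torus the bound
is~$2$.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Linear symplectic tori and packing constants}

A symplectic form on $T^4=\R^4/\Z^4$ is {\bf linear} if it has constant
coefficients. It is {\bf rational} if its cohomology class is a real
multiple of an integral class, and {\bf irrational} otherwise. Volume
means $\frac12\int\omega^2$. We write $T^2(a)$, $S^2(a)$ and $D(a)$ for
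the two-torus, the sphere and the closed disc of area $a$. Every
rational linear form is proportional to a primitive integral one, and a
torus with a primitive integral linear form of volume $d$ is isomorphic
to $T^2(1)\times T^2(d)$. The {\bf standard torus} has $d=1$.

By a {\bf domain} we mean a compact connected region $(V,\eta)$ with
piecewise smooth boundary in a symplectic four-manifold. Its
{\bf packing constant} is
\[
\nu(\omega,V):=\sup\left\{\frac{\vol(V,r\eta)}{\vol(T^4,\omega)}\ \bigg|\
r>0,\ (V,r\eta)\text{ embeds symplectically in }(T^4,\omega)\right\}.
\]
We say that $V$ {\bf fully packs} the torus if $\nu(\omega,V)=1$.
Latschev, McDuff and Schlenk proved that a ball fully packs every linear
four-torus \cite{LMS}. Entov and Verbitsky extended this to ellipsoids
and to all dimensions \cite{EV1,EV2}. For domains of arbitrary shape
they obtained the following result.

\begin{theorem}[\cite{EV1}]\label{EV}
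Let $V$ be a domain with $H^2(V,\R)=0$. Then $\nu(\omega,V)$ has the
same value, denoted $\nuirr(V)$, for all irrational linear symplectic
forms $\omega$ on $T^4$.
\end{theorem}

The reason is dynamical. An embedding of $V$ survives a small change of
the form, and the $SL(4,\Z)$-orbit of an irrational form is dense among
the linear forms with the same $\omega^2$. The orbit of a rational form
is discrete, and for such a form the argument gives only
$\nu(\omega,V)\leq\nuirr(V)$.

This leaves the question whether irrationality is really needed in
Theorem \ref{EV}. For balls and ellipsoids it is not, and we know of no
earlier example of strict inequality. The usual sources of obstructions
are missing. A generic compatible almost complex structure on $T^4$ has
no closed holomorphic curve through a generic point, and the ECH
capacities of the torus are infinite (see \cite{Be}). In this paper we
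show that the inequality is strict, for a suitable $V$, for every
rational form.

\subsection{Periodic orbits and the Hofer--Zehnder capacity}

The same distinction between forms appears in Hamiltonian dynamics. Call
a periodic orbit {\bf fast} if it is non-constant and has period at most
$1$. It need not be contractible. For an open subset $U$ of a symplectic
manifold, the {\bf Hofer--Zehnder capacity} is
\[
\chz(U):=\sup\big\{\max H\ \big|\ H\in C^\infty_c(U),\ H\geq0,\
H\text{ has no fast orbits}\big\}.
\]
In \cite{HZ} the function $H$ is also required to equal its maximum on
an open set. Our upper bounds do not need this.

Zehnder observed that an irrational torus has infinite capacity
\cite{Z}. Such a torus contains a linear $T^3$ whose characteristics are
not closed, and a function which is constant on the translates of this
$T^3$ has no non-constant periodic orbits. In particular, the complement
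of one such $T^3$ already has infinite capacity. Whether the standard
torus has finite capacity is an old open problem (see \cite{HZ,U}).

\begin{definition}
An open set $U\subset T^4$ is {\bf non-generating} if, for each
component $U_0$ of $U$, the image of $\pi_1(U_0)$ has infinite index in
$\pi_1(T^4)$.
\end{definition}

The complement of a closed, connected, orientable, non-separating
hypersurface is non-generating, because its loops are annihilated by the
Poincar\'e dual class of the hypersurface.

Take a compact subset of a component of a non-generating set in a
rational torus. It lifts to a product of $T^2$ and an annulus, and this
product has finite capacity by \cite{HV}. The resulting bound grows with
the length of the lift, which can be arbitrarily large. We give a bound
which depends only on $\omega$.

\subsection{Handles and the main theorem}

\begin{definition}
A {\bf handle of size $b$} is a symplectic product $\Sigma\times D(b)$,
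where $\Sigma$ is a compact surface of genus one with one boundary
component, equipped with an area form. No condition is imposed on the
area of $\Sigma$.
\end{definition}

These products are the main tool in Guth's construction of embeddings of
polydiscs \cite{G}. Our main result is the following.

\begin{theorem}\label{main}
Let $\omega$ be a primitive integral linear symplectic form on $T^4$, of
volume $d$.
\begin{itemize}
\item[\rm(a)] If a handle of size $b$ embeds symplectically in
$(T^4,\omega)$, then $b\leq d+1$.
\item[\rm(b)] Every non-generating open set $U\subset T^4$ satisfies
$\chz(U)\leq d+1$.
\end{itemize}
\end{theorem}

Neither bound can be lowered below $d$. Indeed, for every $b<d$ the
torus contains $T^2(1)\times D(b)$. This product contains a handle of
size $b$, and the radial functions on the disc show that its interior
has capacity at least $b$.

Part (a) answers the question about Theorem \ref{EV}.

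\begin{corollary}\label{packing}
For every rational linear symplectic form $\omega$ on $T^4$ and every
$\delta>0$, there is a domain $V$ with $H^2(V,\R)=0$ such that
\[
\nuirr(V)=1\qquad\text{and}\qquad\nu(\omega,V)<\delta .
\]
Thus a linear form $\omega$ satisfies $\nu(\omega,V)=\nuirr(V)$ for all
domains with $H^2(V,\R)=0$ if and only if it is irrational.
\end{corollary}

\begin{proof}
Rescaling $\omega$ does not change $\nu$, so we take $\omega$ primitive
integral, of volume $d$. Let $V=\Sigma\times D(1)$, where $\Sigma$ has
area $\varepsilon$. This domain retracts to a wedge of two circles, and
its volume is $\varepsilon$. It embeds in
$T^2(\varepsilon')\times T^2(b)$ whenever $\varepsilon'>\varepsilon$ and
$b>1$. Letting $(\varepsilon',b)$ tend to $(\varepsilon,1)$ with
$\varepsilon'/b$ irrational, we get $\nuirr(V)=1$ from Theorem \ref{EV}.
After multiplying its form by $r$, the domain $V$ becomes a handle of
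size $r$. Hence Theorem \ref{main}(a) gives
$\nu(\omega,V)\leq(d+1)^2\varepsilon/d$, which is less than $\delta$ for
small $\varepsilon$.
\end{proof}

\begin{remark}
We do not prove that the whole torus has finite capacity. Theorem
\ref{main}(b) only restricts the shape of a possible counterexample.
Suppose that $H\in C^\infty(T^4)$ has no fast orbits and
$\min H+d+1<s<\max H-d-1$. Then each of the sets $\{H>s\}$ and $\{H<s\}$
has a component whose loops generate a subgroup of finite index in
$\Z^4$. To see this, apply the theorem to $\chi\circ H$ for suitable
cut-offs $\chi$ with $|\chi'|\leq1$.
\end{remark}

In Section \ref{covers} we reduce Theorem \ref{main} to Proposition
\ref{ruled}, an inequality for disjoint subsets of a ruled surface, and
reduce that inequality to two area estimates for holomorphic curves.
These estimates are proved in Sections \ref{orbits} and \ref{handles}.

\section{Cyclic covers and ruled surfaces}\label{covers}

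Consider the symplectic product $X=T^2(e)\times S^2(\Lambda)$. Choose a
point $\infty\in S^2$, and put
$X^\circ:=T^2\times(S^2\setminus\{\infty\})$.

\begin{definition}
Let $a>0$. An open subset $U$ of a symplectic four-manifold is
{\bf $a$-large} if it contains a symplectically embedded handle of size
greater than $a$, or if $\chz(U)>a$.
\end{definition}

\begin{proposition}\label{ruled}
If $X^\circ$ contains $n\geq2$ pairwise disjoint $a$-large open sets,
then
\[
na\leq(n-1)e+\Lambda .
\]
\end{proposition}

\begin{proof}[Reduction of Theorem \ref{main} to Proposition \ref{ruled}]
The interior of an embedded handle of size $b$ is $a$-large for all
$a<b$. It is non-generating, since its fundamental group has two
generators. So both parts of the theorem follow once we show that a
non-generating $a$-large set $U$ has $a\leq d+1$. Some component of $U$
is $a$-large, and we may assume that $U$ is connected.

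Choose a surjective homomorphism $\xi:\Z^4\to\Z$ which vanishes on the
image of $\pi_1(U)$. The restriction of $\omega$ to the rank three
lattice $\ker\xi$ is integral of rank two. Therefore $\ker\xi$ has a
basis $v_1,v_2,v_3$ such that $v_3$ spans the kernel of this restriction
and $e:=\omega(v_1,v_2)>0$. Complete it to a basis of $\Z^4$ by a vector
$v_4$ with $e':=\omega(v_3,v_4)>0$. The Pfaffian of $\omega$ in this
basis is $ee'$, so $ee'=d$. Both $e$ and $e'$ are positive integers,
whence
\begin{equation}\label{ee}
e+e'\leq d+1 .
\end{equation}

Let $v\in\R^4$ be $\omega$-orthogonal to $v_1$ and $v_2$, with
$\omega(v_3,v)=1$. The basis $v_1,v_2,v_3,v$ identifies the infinite
cyclic cover $\R^4/\ker\xi$ with the symplectic product
\[
T^2(e)\times(\R/\Z\times\R).
\]
The generator $v_4$ of the deck group shifts the last coordinate by
$e'$.

The set $U$ lifts to this cover, and the translates of a lift are
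pairwise disjoint. Take a relatively compact open subset $U'$ of the
lift which is still $a$-large. Then $n$ consecutive translates of $U'$
lie in the product of $T^2(e)$ and a closed annulus of area $ne'+c$,
where $c$ does not depend on $n$. This annulus embeds in
$S^2(ne'+c+1)\setminus\{\infty\}$. Proposition \ref{ruled} gives
\[
na\leq(n-1)e+ne'+c+1 .
\]
We divide by $n$, let $n\to\infty$, and apply \eqref{ee}.
\end{proof}

The group $H_2(X,\Z)$ is freely generated by
$B=[T^2\times\mathrm{pt}]$ and $F=[\mathrm{pt}\times S^2]$, with
$B^2=F^2=0$ and $B\cdot F=1$. Fix $n\geq2$ and put
\[
A:=(n-1)B+F,\qquad\text{so that}\qquad\omega(A)=(n-1)e+\Lambda .
\]
From now on $\omega$ denotes the form on $X$. All almost complex
structures are compatible with it. A {\bf $J$-curve} is a
$J$-holomorphic map $u:C\to X$, non-constant on each component, where
$C$ is a closed and possibly disconnected Riemann surface.

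\begin{theorem}[\cite{T,LL1,LL2}; see also \cite{M}]\label{curves}
For every compatible $J$ on $X$ and every $n$ points of $X$, there is a
$J$-curve in the class $A$ which passes through these points.
\end{theorem}

We recall how this follows from the cited papers. The Gromov--Taubes
invariant of $A$ counts curves through $\frac12(A^2+c_1(A))=n$ points.
If $K_X$ is the canonical class, then $K_X-A$ has negative area. So the
wall crossing formula for a ruled surface over a torus shows that the
invariant is $\pm(1+A\cdot F)=\pm n\neq0$. For generic $J$ and generic
points one obtains a connected embedded curve, whose genus is fixed by
adjunction. The general case follows by Gromov compactness.

\begin{definition}
An open set $U\subset X$ {\bf traps area $a$} if there are a compact set
$K\subset U$, a point $p\in K$ and a compatible almost complex structure
$J$ near $K$ with the following property. Whenever a compatible $J'$ on
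$X$ agrees with $J$ on $K$, every $J'$-curve $u$ in the class $A$
through $p$ satisfies $\int_{u^{-1}(U)}u^*\omega\geq a$.
\end{definition}

\begin{lemma}\label{trap-orbits}
An open set $U\subset X^\circ$ with $\chz(U)>a$ traps area $a$.
\end{lemma}

\begin{lemma}\label{trap-handle}
An open set $U\subset X$ which contains a handle of size greater than
$a$ traps area $a$.
\end{lemma}

\begin{proof}[Reduction of Proposition \ref{ruled} to Lemmas
\ref{trap-orbits} and \ref{trap-handle}]
Each of the $n$ sets traps area $a$, with some data $(K_j,p_j,J_j)$. The
compact sets $K_j$ are disjoint, so there is a compatible $J$ on $X$
which agrees with $J_j$ on $K_j$ for every $j$. By Theorem \ref{curves},
some $J$-curve in the class $A$ passes through $p_1,\dots,p_n$. Its area
is at least $na$, and it equals $\omega(A)$.
\end{proof}

\begin{remark}
Placing one point constraint in each of several disjoint sets is the
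mechanism behind the disjoint union property of Hutchings' elementary
capacities \cite{H}. Here it is applied to the translates of one set in
a cover. The length of the lift enters only through the constant $c$,
which disappears in the limit.
\end{remark}

\section{Holomorphic curves and level sets}\label{orbits}

In this section we prove Lemma \ref{trap-orbits}. Bounds on the
Hofer--Zehnder capacity by areas of curves go back to Hofer and Viterbo
\cite{HV}; for curves of higher genus see \cite{Lu,U}. We stretch the
almost complex structure along many levels at once, as Fish and Hofer do
in \cite{FH}. We then take limits of loops, and no compactness theorem
for the stretched curves is needed.

Choose $H\in C_c^\infty(U)$, $H\geq0$, with $\max H>a$ and without fast
orbits, and extend it by zero to $X$. By Sard's theorem, there is a
finite union $I\subset(0,\max H)$ of closed intervals of regular values,
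of total length $|I|>a$. Put $Y_s:=H^{-1}(s)$ and $Y_I:=H^{-1}(I)$.

Fix a compatible $J_0$ on $X$. All lengths and norms in this section
refer to the metric $\omega(\cdot,J_0\cdot)$. The Hamiltonian vector
field is $X_H=J_0\nabla H$. Near $Y_I$ put
\[
Z:=\frac{\nabla H}{|\nabla H|^2},\qquad\lambda:=\omega(Z,\cdot),\qquad
\Xi:=\ker dH\cap\ker\lambda .
\]
Then $dH(Z)=\lambda(X_H)=1$, and $TX=\R Z\oplus\R X_H\oplus\Xi$, where
$\Xi$ is $J_0$-invariant. We write $v^\Xi$ for the $\Xi$-component of a
vector $v$. In these terms,
\begin{equation}\label{split}
\omega(v,w)=(dH\wedge\lambda)(v,w)+\omega(v^\Xi,w^\Xi).
\end{equation}

\begin{definition}
A smooth loop $\gamma$ in some $Y_s$, $s\in I$, is {\bf positive} if
$\lambda(\gamma')>0$. Its {\bf period} and {\bf deviation} are
\[
P(\gamma):=\int_\gamma\lambda,\qquad
\Delta(\gamma):=\int\big|(\gamma')^\Xi\big| .
\]
\end{definition}

The positive loops of zero deviation are the periodic orbits. Since
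there are no fast orbits, a loop with small deviation and period at most
$1$ has to be short:

\begin{lemma}\label{short}
There are $\delta_0,c_0>0$ such that every positive loop $\gamma$ with
$P(\gamma)\leq1$ and $\Delta(\gamma)\leq\delta_0$ has length at most
$c_0\Delta(\gamma)$.
\end{lemma}

\begin{proof}
Let $\gamma_j$ be positive loops with $\Delta(\gamma_j)\to0$ and
$P(\gamma_j)\to P\leq1$. Parametrize them so that
$\lambda(\gamma_j')+|(\gamma_j')^\Xi|=1$. Since
$\gamma_j'=\lambda(\gamma_j')X_H+(\gamma_j')^\Xi$, they are uniformly
Lipschitz, and $\int|\gamma_j'-X_H(\gamma_j)|\to0$. If $P>0$, a
subsequence converges to a closed orbit of $X_H$ of period $P$. This
orbit lies in $Y_I$, where $X_H\neq0$, so it is fast. Therefore $P=0$,
and the lengths of the $\gamma_j$ tend to zero.

Cover $Y_I$ by finitely many flow boxes. Each carries a function
$\varphi$ with $d\varphi(X_H)=1$ and $d\varphi$ bounded. By the previous
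paragraph, if $\delta_0$ is small, a loop $\gamma$ as in the statement
lies in one of these boxes. Then
\[
0=\int_\gamma d\varphi=P(\gamma)+\int d\varphi\big((\gamma')^\Xi\big).
\]
So $P(\gamma)$ is bounded by a constant times $\Delta(\gamma)$, and the
same holds for the length of $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trap-orbits}]
{\bf Step 1:} We choose $K$, $p$ and $J$.

Let $p$ be a maximum point of $H$, and $O$ a small closed ball around
$p$ on which $H>\max I$. Put $K:=Y_I\sqcup O$. Near $O$ take $J=J_0$. By
the monotonicity lemma, there is $c_1>0$ such that any curve which is
$J_0$-holomorphic in $O$ and passes through $p$ has area at least $c_1$
in $O$. Near $Y_I$ define $J$ by
\[
JZ=\tau X_H,\qquad JX_H=-\tau^{-1}Z,\qquad J|_\Xi=J_0|_\Xi .
\]
It is compatible by \eqref{split}. The number $\tau>0$ is chosen in Step
4. Let $u:C\to X$ be a curve in the class $A$ through $p$, holomorphic
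for a compatible structure which equals $J$ on $K$.

\medskip
{\bf Step 2:} We estimate the slices of the curve.

Almost every $s\in I$ is a regular value of $H\circ u$. For such $s$ the
set $u^{-1}(Y_s)$ is a finite union of circles. Fix a conformal metric
on $C$, and let $v$ be the image under $du$ of a unit tangent vector to
one of these circles. We have $dH(v)=0$ and $dH(Jv)=-\lambda(v)/\tau$.
Hence $|\nabla(H\circ u)|=|\lambda(v)|/\tau$. In particular
$\lambda(v)\neq0$, and each circle, suitably oriented, is a positive
loop. Denote by $P(s)$ and $\Delta(s)$ the sums of the periods and of
the deviations of these loops.

By \eqref{split}, the area density of $u$ is
$\omega(v,Jv)=\lambda(v)^2/\tau+|v^\Xi|^2$. Also,
\[
\frac{|\lambda(v)|\,|v^\Xi|}{\tau}\leq
\frac1{2\sqrt\tau}\Big(\frac{\lambda(v)^2}\tau+|v^\Xi|^2\Big).
\]
The coarea formula now gives
\begin{equation}\label{coarea}
\int_IP(s)\,ds\leq\int_{u^{-1}(U)}u^*\omega,\qquad
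\int_I\Delta(s)\,ds\leq\frac{\omega(A)}{2\sqrt\tau}.
\end{equation}

\medskip
{\bf Step 3:} We find $\delta>0$, independent of $\tau$, $u$ and $s$,
such that $\Delta(s)\leq\delta$ implies $P(s)>1$.

Suppose that $\Delta(s)\leq\delta\leq\delta_0$ and $P(s)\leq1$. By Lemma
\ref{short}, the loops at level $s$ have total length at most
$c_0\delta$. The hypersurfaces $Y_s$, $s\in I$, form a compact family.
So for small $\delta$ these loops bound discs in $Y_s$ of total area
less than $c_1$.

Cut $u$ along the loops, and close up both sides with these discs. We
obtain two cycles $W\subset\{H\geq s\}$ and $W'\subset\{H\leq s\}$ with
$[W]+[W']=A$. The part of $u$ in $\{H\geq s\}$ has area at least $c_1$,
so $\omega(W)>0$. The cycle $W$ lies in $X^\circ$, whose second homology
is generated by $B$. Hence $[W]=kB$ with $k>0$, and
\[
[W]\cdot[W']=kB\cdot(A-kB)=k\neq0 .
\]
On the other hand, $s$ is a regular value of $H$, so the flow of
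$\nabla H$ pushes $W$ off $W'$. This is a contradiction.

\medskip
{\bf Step 4:} We choose $\tau$.

By \eqref{coarea}, the set of $s\in I$ with $\Delta(s)>\delta$ has
measure at most $\omega(A)/(2\delta\sqrt\tau)$. For almost every other
$s\in I$ we have $P(s)>1$. Therefore
\[
\int_{u^{-1}(U)}u^*\omega\geq|I|-\frac{\omega(A)}{2\delta\sqrt\tau},
\]
which exceeds $a$ when $\tau$ is large.
\end{proof}

\section{Holomorphic curves in a handle}\label{handles}

It remains to prove Lemma \ref{trap-handle}. A product complex structure
does not work, because each point of $\Sigma\times D(b)$ lies on a curve
$\Sigma\times\{z\}$, whose area may be very small. We shall make
$\Sigma$ conformally close to a closed elliptic curve, and twist the
product by small translations of the disc. Over the closed curve this
twist admits no holomorphic multisection, and we show that this already
excludes the curves of small area.

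We first describe the model. Let $E=\C/(\Z+i\Z)$, with coordinate
$\zeta$, and $E^*=E\setminus\{0\}$. On the punctured disc
$0<|\zeta|\leq\frac14$, which we call the {\bf neck}, write
\[
\zeta=\tfrac14\exp\big(-2\pi(x+iy)\big),\qquad x\geq0,\quad y\in\R/\Z .
\]
Let $S_x$ be the circle with a given value of $x$, and $E_x\subset E^*$
the compact genus one surface bounded by $S_x$. Choose an area form
$\alpha$ on $E^*$ of total area less than that of $\Sigma$, such that
\[
\alpha=\frac{\kappa\,dx\wedge dy}{(1+x)^2}\quad\text{on the neck}
\]
for some $\kappa>0$. By Moser's theorem, each $(E_x,\alpha)$ embeds
symplectically in $\Sigma$.

Let $\chi$ be a function supported in $\{|\zeta|<\frac12\}$ and equal to
$1$ on $\{|\zeta|\leq\frac14\}$. The closed form
$\sigma:=d\bar\zeta-d(\chi\bar\zeta)$ vanishes on the neck, and
\begin{equation}\label{period}
\int_E\sigma\wedge d\zeta=2i .
\end{equation}
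The forms $d\zeta$ and $\wp(\zeta)\,d\zeta$ span $H^1(E^*,\C)$. Hence
$\sigma=\phi+df$ on $E^*$, where $\phi$ is a holomorphic $1$-form and
$f$ is a smooth function.

Denote by $z$ the coordinate on the second factor of $E^*\times\C$. For
small $t\geq0$ put
\[
\theta:=dz-t\sigma,\qquad
\alpha_t:=\alpha-\tfrac i2t^2\sigma\wedge\bar\sigma,\qquad
\omega_t:=\alpha_t+\tfrac i2\theta\wedge\bar\theta .
\]
We always take $t$ so small that $\alpha_t\geq\alpha/2$. Let $J_t$ be
the complex structure whose $(1,0)$-forms are spanned by the closed
forms $d\zeta$ and $\theta$. It is compatible with $\omega_t$. The
projection to $E^*$ is holomorphic, and $z$ is holomorphic over the
neck. The function
\[
w:=z-tf,\qquad dw=\theta+t\phi,
\]
is holomorphic everywhere.

Let $b>a$ be the size of the given handle. Choose $r$ with
$a<\pi r^2<b$, and put $D_r:=\{|z|\leq r\}$.

\begin{lemma}\label{model}
There is $t_0>0$ such that, for all $t\leq t_0$ and all $L>0$, a
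neighbourhood of $E_L\times D_r$ in $(E^*\times\C,\omega_t)$ embeds
symplectically in $\Sigma\times D(b)$.
\end{lemma}

\begin{proof}
We have $\omega_t=\omega_0+t\,d\beta$, where
$\beta=\frac i2(\bar z\sigma-z\bar\sigma)$ is supported over $E_0$. Let
$\psi(z)$ be a function with compact support in $\Int D(b)$, equal to
$1$ near $D_r$. For small $t$, the forms $\omega_0+t\,d(\psi\beta)$ are
symplectic. Moser's argument identifies them with the product form
$\omega_0$ by an isotopy supported in $E_0\times\Int D(b)$. It remains
to embed $(E_{L+1},\alpha)$ in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trap-handle}]
{\bf Step 1:} We fix the constants, in the order $\delta$, $R$, $t$,
$R'$, $L$.

Choose $0<\delta<r/3$ such that
\begin{equation}\label{delta}
\pi(r-2\delta)^2-\pi\delta^2-8\pi r\delta>a+\delta .
\end{equation}
Put $m:=1+a/(\delta\sqrt\kappa)$, and define $R$, $N_0$ and $\delta'$ by
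\[
\log(1+R)=m,\qquad N_0=\frac{a(1+R)^2}\kappa,\qquad
\delta'=\frac\delta{N_0+1}.
\]
Let $c_2$ be a constant with
$\frac i2\phi\wedge\bar\phi\leq c_2\alpha/2$ on $E_R$. Choose
$0<t\leq t_0$ such that
\begin{equation}\label{t}
t\max_{E_R}|f|\leq\delta',\qquad 2ta\sqrt{c_2}+t^2c_2a\leq\delta .
\end{equation}
Finally, choose $R'>R$ so large that
\begin{equation}\label{Rprime}
r\int_{S_{R'}}|d\zeta|<2t,
\end{equation}
and define $L$ by $\log(1+L)-\log(1+R')=m$.

By Lemma \ref{model}, we may regard $K:=E_L\times D_r$ as a subset of
$U$. We take $J=J_t$ and $p=(\zeta_0,0)$ for some $\zeta_0\in E_0$. Let
$u:C\to X$ be a curve through $p$, holomorphic for a compatible
structure which equals $J$ on $K$. Put $G:=u^{-1}(\Int K)$, and assume,
for a contradiction, that
\begin{equation}\label{small}
\int_G\alpha_t+\int_G\tfrac i2\theta\wedge\bar\theta<a .
\end{equation}
Here and below we omit $u$ from pullbacks. Both integrands are
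non-negative.

Denote by $\Pi:G\to E^*$ the projection. It is non-constant on each
component of $G$. Otherwise $z$ would map that component properly and
holomorphically onto $\Int D_r$, and its area would be at least
$\pi r^2>a$.

\medskip
{\bf Step 2:} We find two circles of the neck over which $z$ varies
little.

Call $x\in(0,L)$ regular if $S_x$ contains no critical value of $\Pi$.
This excludes only countably many $x$. For regular $x$, the set
$G_x:=\Pi^{-1}(S_x)$ is a properly embedded one-dimensional submanifold
of $G$, and near it $z$ is locally a holomorphic function of $x+iy$. Put
\[
N(x):=\int_{G_x}dy,\qquad\ell(x):=\int_{G_x}|z'|\,dy,\qquad
\mathcal E(x):=\int_{G_x}|z'|^2\,dy .
\]
Then $\ell^2\leq N\mathcal E$. From \eqref{small} we get
\[
\int_0^L\frac{\kappa N(x)}{(1+x)^2}\,dx<a,\qquad
\int_0^L\mathcal E(x)\,dx<a,\qquad\text{hence}\qquad
\int_0^L\frac{\ell(x)}{1+x}\,dx<\frac a{\sqrt\kappa}.
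\]
With respect to $dx/(1+x)$, the set $\{\ell>\delta\}$ thus has measure
less than $m-1$, while each of the intervals $(0,R)$ and $(R',L)$ has
measure $m$. So $\ell\leq\delta$ on a subset of Lebesgue measure at
least $1$ in each interval. Moreover, $\int_0^RN\,dx<N_0$. We can
therefore choose regular $x_0\in(0,R)$ and $x_1\in(R',L)$ with
\[
\ell(x_0)\leq\delta,\qquad N(x_0)\leq N_0,\qquad\ell(x_1)\leq\delta .
\]

Along the ends of a non-compact component of $G_{x_0}$ or $G_{x_1}$ we
have $|z|\to r$, so $|z|\geq r-\delta$ on the whole component. Each
compact component of $G_{x_0}$ covers $S_{x_0}$, so there are at most
$N_0$ of them.

Call a radius $\rho\in(\delta,r-2\delta)$ {\bf good} if
$\big||z|-\rho\big|>\delta'$ on $G_{x_0}$ and $|z|\neq\rho$ on
$G_{x_1}$. Only the compact components can violate these conditions.
Hence the radii in this interval which are not good have measure at most
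$(\delta+2N_0\delta')+\delta\leq4\delta$. By \eqref{delta}, the circles
of good radius centred at $0$ fill a subset of $\C$ of area greater than
$a+\delta$.

\medskip
{\bf Step 3:} We find a good radius which the curve avoids.

Put $Q_0:=\Pi^{-1}(E_{x_0})$ and $Q_1:=\Pi^{-1}\{x_0\leq x\leq x_1\}$.
Let $\rho$ be good, and consider $Q:=\{q\in Q_0\mid|w(q)|=\rho\}$. By
\eqref{t} we have $|w-z|\leq\delta'$ on $Q_0$. So $Q$ is compact and
disjoint from $G_{x_0}$.

The function $w$ is not constant near any point of $Q$. Otherwise a
component of $\Pi^{-1}(\Int E_{x_0})$ would lie in $Q$, and would be a
closed Riemann surface with a non-constant holomorphic map to $E^*$. It
follows that $w(Q)$ is open and closed in the circle of radius $\rho$.
In other words, $w(Q_0)$ either contains this circle or misses it. The
same argument applies to $z(Q_1)$.

Put $a_j:=\int_{Q_j}\frac i2\theta\wedge\bar\theta$, so that
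$a_0+a_1<a$. The area of $z(Q_1)$ is at most $a_1$. Since
$dw=\theta+t\phi$, the inequalities \eqref{t} and \eqref{small} bound
the area of $w(Q_0)$ by
\[
\int_{Q_0}\tfrac i2\,dw\wedge d\bar w\leq
\big(\sqrt{a_0}+t\sqrt{c_2a}\,\big)^2\leq a_0+\delta .
\]
The two images together have area less than $a+\delta$, so by Step 2
they cannot contain all circles of good radius. We conclude that, for
some good $\rho$,
\[
|w|\neq\rho\ \text{ on }Q_0,\qquad|z|\neq\rho\ \text{ on }Q_1 .
\]

\medskip
{\bf Step 4:} We apply Stokes' theorem to the part of the curve inside
this radius.

Put
\[
G':=\{q\in Q_0\mid|w(q)|<\rho\}\cup\{q\in Q_1\mid|z(q)|<\rho\}.
\]
The two conditions agree on $Q_0\cap Q_1=G_{x_0}$, because $\rho$ is
good. By Step 3, the set $G'$ is compact, and it is open in
$Q_0\cup Q_1$. It is not empty, since the curve passes through $p$ and
$|w(p)|\leq\delta'<\rho$. Hence $\Pi:G'\to E_{x_1}$ is a branched
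covering of some degree $k\geq1$.

The forms $\theta$ and $d\zeta$ are both of type $(1,0)$, so
$dz\wedge d\zeta=t\,\sigma\wedge d\zeta$ on $G'$. Since $\sigma$
vanishes on the neck, \eqref{period} gives
\[
2kt=\Big|\int_{G'}dz\wedge d\zeta\Big|
=\Big|\int_{\partial G'}z\,d\zeta\Big|
\leq kr\int_{S_{x_1}}|d\zeta| .
\]
As $x_1>R'$, this contradicts \eqref{Rprime}. So \eqref{small} is false,
and $U$ traps area $a$.
\end{proof}

This completes the proofs of Proposition \ref{ruled} and Theorem
\ref{main}.

\end{document}
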